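\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}^{(c)}}
\newcommand{\wt}{\widetilde}
\begin{document}
\title{Continuity of Krein's correspondence beyond polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotani's necessary and sufficient condition for the continuity of Krein's
correspondence is extended to arbitrary monotone scales, which cover all
spectral functions of subexponential growth. The condition is an explicit
integral test involving dilations of the scale, and these are unavoidable
exactly when the scale is not doubling. A necessary and sufficient condition
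with no restriction on growth is also given.
\end{abstract}
\maketitle

\section{Introduction}

Let $m:\mathbf{R}\to[0,\infty]$ be non-decreasing and right continuous, with
$m(-\infty)=0$ and $m\not\equiv0$, and put
\[
l=\sup\{x;\ m(x)<\infty\},\qquad M(x)=\int_{-\infty}^{x}m(y)dy.
\]
If $M(x)<\infty$ for $x<l$, then $m$ is a string of entrance type, and we write
$m\in\cE$. Such a string has a spectral measure $\sigma$ on $[0,\infty)$, which
diagonalizes $-d^{2}/dmdx$ by means of the solutions of
\[
\varphi_{\lambda}(x)=1-\lambda\int_{-\infty}^{x}(x-y)\varphi_{\lambda}(y)dm(y).
\]
We write $\sigma(\xi)=\sigma([0,\xi])$ and
$p(t)=\int_{0}^{\infty}e^{-t\xi}d\sigma(\xi)$.

For strings vanishing on $(-\infty,0)$ the correspondence between $m$ and
$\sigma$ is due to Krein (see \cite{kk2}), its continuity to Kasahara \cite{ka},
and integral tests for the growth of $\sigma$ to Kac \cite{kac}. Kotani
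\cite{k1,k2} proved that $\sigma$ determines $m\in\cE$ up to a shift, and in
\cite{k3} he obtained the continuity when $\int_{-\infty}x^{2}dm<\infty$. In
\cite{k4} he showed that
\begin{equation}
\int_{-\infty}\phi(M(x))dx<\infty\iff
\int_{1}^{\infty}\wt\phi(\xi)d\sigma(\xi)<\infty,\qquad
\wt\phi(\xi)=\int_{0}^{\infty}e^{-t\xi}\phi(t)dt,\label{kot}
\end{equation}
for convex $\phi$ subject to two regularity conditions. His main result
\cite[Theorem 4]{k4} is that the correspondence is continuous in both
directions when these integrals are required to converge uniformly. The
conditions on $\phi$ force $\sigma$ to grow at most polynomially. For faster
growth \cite[Theorem 3]{k4} gives only a sufficient condition for the
convergence of strings. The theory of Langer--Woracek \cite{lw} for canonical
systems is likewise confined to power growth. Eckhardt \cite{e} allows any
growth, but his continuity results concern strings whose spectra lie in a fixed
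discrete set with summable reciprocals.

In this article we remove the convexity and both regularity conditions. The
function $\phi(M(x))$ has to be replaced by
\begin{equation}
\int_{0}^{\infty}\phi\bigl(\kappa\,(M(x)+u|x|m(x))\bigr)e^{-u}du.\label{new}
\end{equation}
Integrability of \eqref{new} at $-\infty$ for some $\kappa>4$ is sufficient for
the right side of \eqref{kot}, and integrability for all $\kappa<1$ is
necessary. When all dilations of $\phi$ are taken together, the correspondence
is continuous in both directions for every monotone scale (Theorem
\ref{main}). For doubling $\phi$ this gives Kotani's statement without
convexity. At the other extreme it characterizes the convergence
$p_{n}(t)\to p(t)$, $t>0$, in terms of the strings.

The constants $1$ and $4$ are optimal. Moreover, for a single $\phi$ an exact
integral test in terms of $x,m(x),M(x)$ exists if and only if $\phi$ is doubling
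(Theorem \ref{notest}). From exponential growth on, uniform bounds for the
tails of $\sigma_{n}$ no longer give continuity. Theorem \ref{all} supplies a
necessary and sufficient condition of another kind, valid without any growth
restriction, together with an exact formula for the loss of tightness. As an
application we remove the growth hypothesis from the Tauberian theorem of
\cite{k4}.

\section{Preliminaries}

For $x<l$ let $\mu_{1}(x)<\mu_{2}(x)<\cdots$ be the eigenvalues of the string on
$(-\infty,x]$ with the Dirichlet condition at $x$. If $M(x)=0$ there are none,
and $\mu_{1}(x)=\infty$. We have (see \cite[Section 3]{k4})
\begin{equation}
\varphi_{\lambda}(x)=\prod_{j}\Bigl(1-\frac{\lambda}{\mu_{j}(x)}\Bigr),\qquad
\sum_{j}\frac{1}{\mu_{j}(x)}=M(x).\label{prod}
\end{equation}
By Rayleigh's principle $1/\mu_{1}(x)$ is the supremum of
$\int_{-\infty}^{x}f^{2}dm/\int_{-\infty}^{x}(f')^{2}dy$ over $f$ with $f(x)=0$.
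The inequality of Kac--Krein \cite{kk1} states that
\begin{equation}
B(x)\leq\frac{1}{\mu_{1}(x)}\leq4B(x),\qquad B(x)=\sup_{y<x}(x-y)m(y).\label{KK}
\end{equation}
As in \cite{k4}, $\sigma$ belongs to the operator whose Green function is
$\varphi_{\lambda}(x)\varphi_{\lambda}(y)\int_{x\vee y}^{l}\varphi_{\lambda}^{-2}$.
Thus for $\lambda<0$ and $x<l$
\begin{equation}
\int_{0}^{\infty}\frac{\varphi_{\xi}(x)^{2}}{\xi-\lambda}d\sigma(\xi)
\leq\varphi_{\lambda}(x)^{2}\int_{x}^{l}\frac{dy}{\varphi_{\lambda}(y)^{2}}
\leq l-x.\label{green}
\end{equation}
The first inequality is an equality on the support of $dm$. In a gap of the
support the difference is the Green function of the gap.

Throughout, $Y,Y_{j},Y_{j}'$ are independent exponential random variables of
mean $1$. Following \cite{k4} we put
\[
X(x)=\sum_{j}\frac{Y_{j}+Y_{j}'}{\mu_{j}(x)},\qquad\text{so that}\qquad
Ee^{\lambda X(x)}=\varphi_{\lambda}(x)^{-2}\quad(\lambda<\mu_{1}(x)).
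\]
Objects attached to a string $m_{n}$ carry the index $n$. We use the
conditions\smallskip

\noindent(A) \ $m_{n}(x)\to m(x)$ in $[0,\infty]$ at each continuity point of $m$;

\noindent(B) \ $\lim_{x\to-\infty}\sup_{n}M_{n}(x)=0$;

\noindent(A$'$) \ $\sigma_{n}(\xi)\to\sigma(\xi)$ at each continuity point of
$\sigma$.\smallskip

\noindent Convergence in $\cE$ means (A) and (B). It implies $M_{n}\to M$ on
$(-\infty,l)$.

\begin{theorem}[Kotani]\label{known}
$(1)$ Two strings of $\cE$ have the same spectral measure if and only if they
differ by a shift.

$(2)$ If $m_{n}\to m$ in $\cE$, then {\rm(A$'$)} holds.

$(3)$ Every measure $\sigma$ with $p(t)<\infty$ for all $t>0$ is the spectral
measure of a string of $\cE$, and for Borel $f\geq0$ with $f(0)=0$
\[
\int_{-\infty}^{l}Ef(X(x))dx=\int_{0}^{\infty}p(t)f(t)dt.
\]
\end{theorem}

These are Theorems 1 and 2, Corollary 1 and Lemma 3 of \cite{k4}. The corollary
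is applied with the convex function $\int_{0}^{t}(1+p(s))^{-1}ds$.

For $c>0$ let $\Ec=\{m\in\cE;\ M(0)=c\}$, and let $\cE_{+}=\bigcup_{c>0}\Ec$.
Each string with $\sigma\neq0$ has a shift in $\cE_{+}$. For $m\in\Ec$ and $x<0$
we have $m(x)\leq c/|x|$ and $m(0)\geq(c-M(x))/|x|$. Also
$1\leq\varphi_{-1}(x)\leq e^{c}$, and $\varphi_{-1}(y)\geq1+ym(0)$ on $[0,l)$.
Hence, if $M(x)<c$,
\begin{equation}
e^{-2c}\int_{0}^{\infty}\frac{\varphi_{\xi}(x)^{2}}{1+\xi}d\sigma(\xi)
\leq\int_{x}^{l}\frac{dy}{\varphi_{-1}(y)^{2}}
\leq|x|\Bigl(1+\frac{1}{c-M(x)}\Bigr).\label{g1}
\end{equation}

\begin{lemma}\label{compact}
Let $m_{n},m\in\Ec$. Then {\rm(A$'$)} and {\rm(B)} imply {\rm(A)}.
\end{lemma}

\begin{proof}
By Helly's theorem it suffices to identify the limit $\bar m$ of a subsequence
converging in the sense of (A). Since $m_{n}(x)\leq c/|x|$ for $x<0$, we have
$\bar l\geq0$. Fatou's lemma gives $\bar M(0)\leq c$, and by (B) equality holds
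if $\bar l>0$. Thus $\bar m\in\cE$, and Theorem \ref{known} shows
$\bar m=m(\cdot+s)$ for some $s$. From $M(s)\leq c$ we get $s\leq0$. If $s<0$,
then $\bar l>0$, so $M(s)=c=M(0)$, which is impossible.
\end{proof}

\begin{lemma}\label{basic}
Let $m\in\cE$, $x<l$ and $0<\epsilon\leq1$.

$(1)$ If $0\leq\xi\leq(1-\epsilon)\mu_{1}(x)$, then
$\varphi_{\xi}(x)\geq e^{-\xi M(x)/\epsilon}$.

$(2)$ If $\lambda>0$ and $4\lambda B(x)<1$, then
$\varphi_{\lambda}(x)\geq e^{-2\lambda M(x)}$.

$(3)$ If $M(x)>0$, then $\sigma((1+\epsilon)\mu_{1}(x))\geq\epsilon/(2m(x))$.
\end{lemma}

\begin{proof}
(1) follows from \eqref{prod} and $\log(1-s)\geq-s/(1-s)$.

For (2) we use the Riccati equation, as in Hille \cite{h}. By \eqref{KK},
$\varphi_{\lambda}>0$ on $(-\infty,x]$. Let
$r=-\varphi_{\lambda}^{+}/\varphi_{\lambda}\geq0$, where $+$ denotes the right
derivative. Then
\[
r(y)=\lambda m(y)+\int_{-\infty}^{y}r(z)^{2}dz.
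\]
Since $r\leq\lambda m/\varphi_{\lambda}$, we have $(x-y)r(y)\to0$ as
$y\to-\infty$. If $y<x$ and $(x-z)r(z)\leq1/2$ for all $z<y$, then
$(x-y)r(y)\leq\lambda B(x)+1/4<1/2$. By right continuity, therefore,
$(x-y)r(y)\leq1/2$ for all $y<x$. Consequently
\[
\int_{-\infty}^{x}r\,dy=\lambda M(x)+\int_{-\infty}^{x}(x-y)r^{2}dy
\leq\lambda M(x)+\frac12\int_{-\infty}^{x}r\,dy,
\]
and the left side equals $-\log\varphi_{\lambda}(x)$.

For (3) let $\mu=\mu_{1}(x)$ and $f=\varphi_{\mu}1_{(-\infty,x]}$, and put
$\widehat f(\xi)=\int f\varphi_{\xi}dm$. Since $\int(f')^{2}dy=\mu\|f\|^{2}$,
with the norm of $L^{2}(dm)$, the probability measure
$\|f\|^{-2}\widehat f^{\,2}d\sigma$ has mean at most $\mu$. It therefore gives
mass at least $\epsilon/2$ to $[0,(1+\epsilon)\mu]$. On this interval
$|\varphi_{\xi}(y)|\leq1$ for $y\leq x$ by \eqref{prod}, so that
$\widehat f(\xi)^{2}\leq m(x)\|f\|^{2}$.
\end{proof}

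\section{Scales and estimates by trace and first eigenvalue}

By a \emph{scale} we mean any bounded non-decreasing function
$\phi\not\equiv0$ on $[0,\infty)$ with $\phi(0)=\phi(0+)=0$. Set
\[
\phi_{\kappa}(t)=\phi(\kappa t),\qquad t_{\phi}=\inf\{t;\ \phi(t)>0\}.
\]
A scale is \emph{doubling} if $\phi(2t)\leq C\phi(t)$ for all $t>0$. In
\cite{k4} only the values on $[0,1]$ matter, and the scales used there become
doubling scales when they are continued by a constant. For $m\in\cE_{+}$ and
$x,a<0$ put
\[
Z(x)=M(x)+|x|m(x)Y,\qquad I_{\kappa}(a)=\int_{-\infty}^{a}E\phi(\kappa Z(x))dx.
\]
The integrand is \eqref{new}. Finiteness of $I_{\kappa}(a)$ does not depend on
$a$, and we express it by $I_{\kappa}<\infty$.

In \cite{k4} the variable $X(x)$ is compared with its mean. For a general scale
its exponential tail must be kept as well.

\begin{lemma}\label{tail}
For any scale, $x<l$ and $N>0$ we have, omitting the argument $x$,
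\begin{gather}
e^{-1}E\phi(M+BY)\leq E\phi(X)\leq E\phi(4M+4BY),\label{t1}\\
E\bigl(\phi(X)e^{-NX}\bigr)\geq e^{-2NM}E\phi\Bigl(\frac{X}{1+NM}\Bigr).\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
We may assume $M>0$. By \eqref{KK}, $X\geq BY_{1}+T$ with
$T=\sum Y_{j}'/\mu_{j}$. Gr\"unbaum's inequality \cite[Lemma 5.4]{lv} says that
a variable with a log-concave density is at least its mean with probability at
least $1/e$. Applying it to the partial sums of $T$ and passing to the limit, we
get $P(T\geq M)\geq1/e$. This proves the lower bound in \eqref{t1}. For
$0<\lambda<1/(4B)$ and $s\geq0$, Lemma \ref{basic}(2) gives
\[
P(X>4M+s)\leq e^{-\lambda(4M+s)}\varphi_{\lambda}^{-2}\leq e^{-\lambda s}.
\]
Letting $\lambda\uparrow1/(4B)$ yields the upper bound.

Weighting the law of the $Y_{j},Y_{j}'$ by $e^{-NX}/Ee^{-NX}$ has the effect of
replacing $\mu_{j}$ by $\mu_{j}+N\leq(1+NM)\mu_{j}$. Since
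$Ee^{-NX}\geq e^{-2NM}$, \eqref{t2} follows.
\end{proof}

After integration in $x$ the supremum $B(x)$ can be replaced by $|x|m(x)$, at
the cost of an arbitrarily small dilation.

\begin{proposition}\label{two}
Let $m\in\cE_{+}$, $a<0$ and $0<\kappa<1<\theta$. For any scale
\[
\frac{1-\kappa}{e}I_{\kappa}\Bigl(\frac{a}{1-\kappa}\Bigr)
\leq\int_{-\infty}^{a}E\phi(X(x))dx
\leq C_{\theta}I_{4\theta^{3}}\Bigl(\frac{a}{\theta}\Bigr),
\]
where $C_{\theta}$ depends only on $\theta$.
\end{proposition}

\begin{proof}
If $x=(1-\kappa)z<0$, then $M(x)\geq M(z)$ and $B(x)\geq\kappa|z|m(z)$. The
first inequality thus follows from \eqref{t1}.

For the second put $x_{k}=a\theta^{k}$ and $b_{k}=|x_{k}|m(x_{k})$. Since
$b_{k}\leq2M(x_{k}/2)\to0$, for each $k\geq0$ there is $j=j(k)\geq k$ with
$b_{j}=\max_{i\geq k}b_{i}$. Then $|y|m(y)\leq\theta b_{j}$ for $y\leq x_{k}$.
With $s=(j-k)\log\theta$ we obtain for $x\leq x_{k}$
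\[
B(x)\leq\theta b_{j},\qquad M(x)\leq M(x_{j})+\theta b_{j}s,
\]
and hence $M(x)+B(x)Y\leq\theta^{2}\bigl(M(x_{j})+b_{j}(Y+s/\theta)\bigr)$. Now
$Eh(Y+v)\leq e^{v}Eh(Y)$ for $h\geq0$ and $v\geq0$. Therefore \eqref{t1} gives
\[
\int_{x_{k+1}}^{x_{k}}E\phi(X(x))dx
\leq(\theta-1)\,\theta^{-(j-k)(1-1/\theta)}|x_{j}|\,E\phi(4\theta^{2}Z(x_{j})).
\]
We sum over $k$. The terms with a given value of $j(k)$ are dominated by a
geometric series, so the sum is at most
$C_{\theta}'\sum_{j\geq0}|x_{j}|E\phi(4\theta^{2}Z(x_{j}))$. It remains to note
that $Z(x_{j})\leq\theta Z(x)$ for $x\in[x_{j},x_{j}/\theta]$.
\end{proof}

To use Theorem \ref{known}(3) we must know when $p$ is finite. Set
\[
t_{*}=\inf\{t>0;\ p(t)<\infty\},\qquad
L=\limsup_{x\to-\infty}|x|m(x)\log|x|.
\]

\begin{proposition}\label{thr}
For $m\in\cE_{+}$
\[
L\leq t_{*}=\limsup_{x\to-\infty}\frac{\log|x|}{\mu_{1}(x)}\leq4L.
\]
\end{proposition}

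\begin{proof}
Denote the upper limit in the middle by $L_{1}$. We get $L\leq L_{1}\leq4L$ from
\eqref{KK}, since $B((1-\kappa)z)\geq\kappa|z|m(z)$ and
$B(x)\leq\sup_{y\leq x}|y|m(y)$. Recall that
$t_{*}=\limsup_{\xi\to\infty}\xi^{-1}\log\sigma(\xi)$.

Let $L'>L_{1}$ and $0<\epsilon<1$. For large $\xi$ define $x<0$ by
$\log|x|=L'\xi/(1-\epsilon)$. Then $\xi\leq(1-\epsilon)\mu_{1}(x)$, so Lemma
\ref{basic}(1) and \eqref{g1} give
\[
\sigma(\xi)\leq C(1+\xi)|x|e^{2\xi M(x)/\epsilon}.
\]
As $M(x)\to0$, we find $t_{*}\leq L'/(1-\epsilon)$. Conversely, if $L_{1}>0$,
then $M>0$ everywhere and $\mu_{1}(x)\to\infty$ as $x\to-\infty$. Lemma
\ref{basic}(3) gives $\sigma((1+\epsilon)\mu_{1}(x))\geq\epsilon|x|/(2M(0))$,
whence $t_{*}\geq L_{1}/(1+\epsilon)$.
\end{proof}

Let $\cS_{\phi}$ be the set of locally finite measures on $[0,\infty)$ with
$\int_{1}^{\infty}\wt\phi\,d\sigma<\infty$.

\begin{lemma}\label{edge}
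For any scale, $\kappa>0$ and $m\in\cE_{+}$
\[
t_{*}<t_{\phi}\Rightarrow\sigma\in\cS_{\phi}\Rightarrow t_{*}\leq t_{\phi},
\qquad
\kappa L<t_{\phi}\Rightarrow I_{\kappa}<\infty\Rightarrow\kappa L\leq t_{\phi}.
\]
The first two implications hold for every locally finite measure $\sigma$.
\end{lemma}

\begin{proof}
For $t>t_{\phi}$ we have
$\phi(t)e^{-t\xi}\leq\xi\wt\phi(\xi)\leq\|\phi\|_{\infty}e^{-t_{\phi}\xi}$, which
gives the first two. The third follows from
\begin{equation}
E\phi(\kappa Z(x))\leq\|\phi\|_{\infty}
\exp\Bigl(-\frac{t_{\phi}-\kappa M(x)}{\kappa|x|m(x)}\Bigr)
\qquad(\kappa M(x)<t_{\phi}).\label{e1}
\end{equation}
For $\theta>1$ we have $|y|m(y)\geq|x|m(x)/\theta$ on $[x,x/\theta]$, so
\begin{equation}
I_{\kappa}(x/\theta)\geq\phi(t)(1-\theta^{-1})|x|
\exp\Bigl(-\frac{\theta t}{\kappa|x|m(x)}\Bigr).\label{e2}
\end{equation}
Thus $I_{\kappa}<\infty$ implies $\kappa L\leq\theta t$ for all $\theta>1$ and
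$t>t_{\phi}$.
\end{proof}

\section{Continuity of the correspondence between $\cE_{\phi}^{*}$ and $\cS_{\phi}^{*}$}

For a scale $\phi$ define
\[
\cE_{\phi}^{*}=\{m\in\cE_{+};\ I_{\kappa}<\infty\text{ for all }\kappa>0\},
\qquad\cS_{\phi}^{*}=\bigcap_{\kappa>0}\cS_{\phi_{\kappa}}.
\]
Convergence in $\cE_{\phi}^{*}$ means (A) together with\smallskip

\noindent(C) \ $\displaystyle\lim_{a\to-\infty}\sup_{n}
\int_{-\infty}^{a}E\phi(\kappa Z_{n}(x))dx=0$ \ for all $\kappa>0$,\smallskip

\noindent and convergence in $\cS_{\phi}^{*}$ means (A$'$) together
with\smallskip

\noindent(C$'$) \ $\displaystyle\lim_{N\to\infty}\sup_{n}
\int_{N}^{\infty}\wt{\phi_{\kappa}}(\xi)d\sigma_{n}(\xi)=0$ \ for all
$\kappa>0$.\smallskip

\noindent Note that $\wt{\phi_{\kappa}}(\xi)=\kappa^{-1}\wt\phi(\xi/\kappa)$.

\begin{theorem}\label{main}
Let $\phi$ be any scale.

$(1)$ For $m\in\cE_{+}$
\[
I_{\kappa}<\infty\text{ for some }\kappa>4\ \Longrightarrow\
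\sigma\in\cS_{\phi}\ \Longrightarrow\ I_{\kappa}<\infty\text{ for all }\kappa<1.
\]
In particular $m\in\cE_{\phi}^{*}$ if and only if $\sigma\in\cS_{\phi}^{*}$.
Every non-zero element of $\cS_{\phi}^{*}$ is the spectral measure of such a
string.

$(2)$ Let $m_{n},m\in\cE_{\phi}^{*}\cap\Ec$. Then $m_{n}\to m$ in
$\cE_{\phi}^{*}$ if and only if $\sigma_{n}\to\sigma$ in $\cS_{\phi}^{*}$.
\end{theorem}

\begin{proof}
Suppose first that $m\in\Ec$ has $t_{*}=0$. For $N\geq1$ Theorem \ref{known}(3)
gives
\[
J(\phi,N):=\int_{0}^{\infty}\wt\phi(\xi+N)d\sigma(\xi)
=\int_{-\infty}^{l}E\bigl(\phi(X(x))e^{-NX(x)}\bigr)dx.
\]
By \eqref{t2}, for every $a<0$
\begin{equation}
J(\phi,N)\geq e^{-2NM(a)}\int_{-\infty}^{a}
E\phi\Bigl(\frac{X(x)}{1+NM(a)}\Bigr)dx.\label{low}
\end{equation}
Put $\eta(N)=\sup_{t}\phi(t)e^{-(N-1)t}$, which tends to $0$ because
$\phi(0+)=0$. If $M(a)\leq c/2$, then \eqref{g1} gives
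\begin{equation}
J(\phi,N)\leq\int_{-\infty}^{a}E\phi(X(x))dx+\eta(N)|a|(1+2/c).\label{up}
\end{equation}

(1) If $t_{\phi}>0$, both implications follow from Lemma \ref{edge} and
$L\leq t_{*}\leq4L$. If $t_{\phi}=0$, the same results show that each of the
two hypotheses forces $t_{*}=0$. Assume $I_{\kappa}<\infty$ with
$\kappa=4\theta^{4}$, $\theta>1$. Proposition \ref{two} and \eqref{up}, applied
to $\phi_{\theta}$, show $J(\phi_{\theta},1)<\infty$. Since
$\wt{\phi_{\theta}}(\xi+1)\geq\theta^{-1}\wt\phi(\xi)$ for large $\xi$, we have
$\sigma\in\cS_{\phi}$. If $\sigma\in\cS_{\phi}$, then $J(\phi,1)<\infty$. Now
\eqref{low} and Proposition \ref{two} give $I_{\kappa}<\infty$ for
$\kappa<1/(1+M(a))$, and we let $a\to-\infty$. Finally, every
$\sigma\in\cS_{\phi}^{*}$ has $t_{*}\leq t_{\phi}/\kappa$ for all $\kappa$.
Hence $t_{*}=0$, and Theorem \ref{known}(3) provides its string.

(2) Assume (A) and (C). The integral in (C) is at least
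$|a|\phi(\kappa M_{n}(2a))$. Hence
$\lim_{x\to-\infty}\sup_{n}M_{n}(x)\leq t_{\phi}/\kappa$ for all $\kappa$. This
is (B), and (A$'$) follows from Theorem \ref{known}(2). Apply \eqref{up} and
Proposition \ref{two} to $\phi_{\kappa}$, and let first $N\to\infty$ and then
$a\to-\infty$. We obtain
\begin{equation}
\lim_{N\to\infty}\sup_{n}J_{n}(\phi_{\kappa},N)=0\qquad\text{for all }\kappa>0.
\label{J}
\end{equation}
Since $\wt{\phi_{\kappa}}(\xi)\leq2\wt{\phi_{2\kappa}}(\xi+N)$ for $\xi\geq N$,
this implies (C$'$).

Conversely assume (A$'$) and (C$'$). For any $R>0$
\[
J_{n}(\phi_{\kappa},N)\leq\wt{\phi_{\kappa}}(N)\sigma_{n}(R)
+\int_{R}^{\infty}\wt{\phi_{\kappa}}\,d\sigma_{n},
\]
so \eqref{J} holds and $\sup_{n}J_{n}(\phi_{\kappa},1)<\infty$. From \eqref{low}
with $a=-1$, $N=1$, and from \eqref{t1}, we see that
\[
\sup_{n}\sup_{x<-1}\,(|x|-1)\,\phi\Bigl(\frac{\kappa M_{n}(x)}{1+c}\Bigr)<\infty
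\]
for every $\kappa$. As before this gives (B), and Lemma \ref{compact} gives (A).
Given $\kappa$ and $\epsilon>0$, choose $N$ with
$\sup_{n}J_{n}(\phi_{2\kappa},N)\leq\epsilon$, and then $a$ with
$N\sup_{n}M_{n}(a)\leq1$. By \eqref{low}
\[
\sup_{n}\int_{-\infty}^{a}E\phi(\kappa X_{n}(x))dx\leq e^{2}\epsilon.
\]
Since $\kappa$ is arbitrary, the first inequality of Proposition \ref{two}
yields (C).
\end{proof}

The following special case contains \cite[Theorem 4]{k4}.

\begin{corollary}\label{dbl}
If $\phi$ is doubling, then \eqref{kot} holds for all $m\in\cE_{+}$. In Theorem
$\ref{main}(2)$ it suffices to take $\kappa=1$ in {\rm(C$'$)}, and {\rm(C)} is
equivalent to
\[
\lim_{a\to-\infty}\sup_{n}\int_{-\infty}^{a}\phi(M_{n}(x))dx=0.
\]
\end{corollary}

\begin{proof}
There are $C,q$ with $\phi(st)\leq Cs^{q}\phi(t)$ for $s\geq1$, $t>0$, and we have
$M(x)\leq Z(x)\leq(1+2Y)M(x/2)$.
\end{proof}

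The largest of the spaces $\cS_{\phi}^{*}$ consists of all measures with
$t_{*}=0$. By Proposition \ref{thr} its strings are those with $L=0$.

\begin{corollary}
Let $m_{n},m\in\Ec$, with $p_{n}$ and $p$ finite on $(0,\infty)$. Then
$p_{n}(t)\to p(t)$ for all $t>0$ if and only if {\rm(A)} and {\rm(B)} hold and
\[
\lim_{x\to-\infty}\sup_{n}|x|m_{n}(x)\log|x|=0.
\]
\end{corollary}

\begin{proof}
Take $\phi=1_{(1,\infty)}$, so that $\wt\phi(\xi)=e^{-\xi}/\xi$. By the
continuity theorem for Laplace transforms, convergence in $\cS_{\phi}^{*}$ is
pointwise convergence of $p_{n}$. We have seen that (C) implies (B), and by
\eqref{e2} it implies the displayed condition. The converse follows from
\eqref{e1}.
\end{proof}

\section{Necessity of the dilations}

\begin{proposition}
In Theorem $\ref{main}(1)$ the number $4$ cannot be decreased and the number $1$
cannot be increased.
\end{proposition}

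\begin{proof}
By Lemma \ref{edge}, applied to the scales $1_{(t,\infty)}$, it suffices to find
one string with $L=t_{*}=1$ and one with $L=1$, $t_{*}=4$. We take $l=0$ and
$u_{k}=k!$, $k\geq2$, and use Proposition \ref{thr}.

For the first, place the mass $e^{-u_{k}}/u_{k}$ at $-e^{u_{k}}$. Then $L\geq1$.
For $u_{k-1}\leq\log|x|<u_{k}$ we have
$1/\mu_{1}(x)\leq M(x)\leq\sum_{i\geq k}1/u_{i}\sim1/u_{k}$, so $t_{*}\leq1$.

For the second, let $dm=u_{k}^{-1}x^{-2}dx$ on the intervals
$u_{k}\leq\log|x|\leq u_{k}+k$, and $dm=0$ elsewhere. For
$u_{k-1}+k-1<\log|x|\leq u_{k}+k$ we have $|x|m(x)\leq\sum_{i\geq k}1/u_{i}$, so
$L\leq1$. The test function $|x|^{1/2}\sin(\pi(\log|x|-u_{k})/k)$ on the $k$th
interval gives $\mu_{1}(-e^{u_{k}})\leq u_{k}(1/4+\pi^{2}/k^{2})$, so
$t_{*}\geq4$.
\end{proof}

We do not decide whether the endpoints $\kappa=1$ and $\kappa=4$ are
admissible. One might hope to describe a single $\cS_{\phi}$ exactly by an
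integrand other than \eqref{new}. This is impossible beyond Corollary
\ref{dbl}.

\begin{theorem}\label{notest}
A scale $\phi$ is doubling if and only if there is a Borel function $\Psi$ with
values in $[0,\infty]$ such that for all $m\in\cE_{+}$
\[
\sigma\in\cS_{\phi}\iff
\int_{-\infty}^{a}\Psi(x,m(x),M(x))dx<\infty\quad\text{for some }a<0.
\]
\end{theorem}

\begin{proof}
For doubling $\phi$ take $\Psi=\phi(M)$. Suppose that $\phi$ is not doubling. We
construct strings $m_{0},m_{1},m_{2}$ with
$\sigma_{1},\sigma_{2}\in\cS_{\phi}$ and $\sigma_{0}\notin\cS_{\phi}$, such that
for every $x<0$
\begin{equation}
(m_{0}(x),M_{0}(x))\in\{(m_{1}(x),M_{1}(x)),\,(m_{2}(x),M_{2}(x))\}.\label{paste}
\end{equation}
This excludes any $\Psi$.

Put $\phi^{*}(s)=E\phi(sY)=s^{-1}\wt\phi(1/s)$. This function is positive,
bounded and non-decreasing, and $\phi^{*}(0+)=0$. We claim that
\begin{equation}
\limsup_{s\downarrow0}\phi^{*}(qs)/\phi^{*}(s)=\infty\qquad\text{for every }q>1.
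\label{nd}
\end{equation}
This is a case of the de Haan--Stadtm\"uller theorem \cite[Section 2.10]{bgt},
and the proof is short. If \eqref{nd} fails, then $\phi^{*}$ is doubling. Since
$\phi^{*}(s)\leq\phi(As)+2e^{-A/2}\phi^{*}(2s)$, we get
$\phi^{*}(s)\leq2\phi(As)$ for a large $A$. Together with $\phi\leq e\phi^{*}$
this makes $\phi$ doubling.

Now consider the measures
\begin{gather*}
\nu_{0}=\tfrac18\delta_{-6}+\tfrac14\delta_{-2},\qquad
\nu_{1}=\tfrac1{16}(\delta_{-7}+\delta_{-5})+\tfrac14\delta_{-2},\\
\nu_{2}=\tfrac18\delta_{-6}+\tfrac18(\delta_{-5/2}+\delta_{-3/2}).
\end{gather*}
Each of $\nu_{1},\nu_{2}$ arises by splitting one atom of $\nu_{0}$
symmetrically. This changes $(m,M)$ only on $[-7,-5]$ and on $[-5/2,-3/2]$,
respectively. Direct computation gives $\varphi_{1}(0)=0$, $7/256$, $11/2048$
for $\nu_{0},\nu_{1},\nu_{2}$, with $\varphi_{1}>0$ on $(-\infty,0)$ in each
case. The numbers $\Lambda_{i}=1/\mu_{1}(0)$ for $\nu_{i}$ therefore satisfy
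$\Lambda_{1},\Lambda_{2}<1=\Lambda_{0}$. Fix $q_{1},q_{2}$ with
$\Lambda_{1}\vee\Lambda_{2}<q_{1}<q_{2}<1$.

By \eqref{nd} there are $s_{k}\downarrow0$ such that, with
$R_{k}=1/\phi^{*}(q_{2}s_{k})$,
\[
R_{k}\phi^{*}(q_{1}s_{k})\leq2^{-k},\qquad s_{k+1}/s_{k}\to0,\qquad
8\leq R_{k+1}/R_{k}\to\infty.
\]
Let $m_{i}$ be the string with $l=0$ whose mass distribution is the sum over
$k$ of the images of $(s_{k}/R_{k})\nu_{i}$ under $x\mapsto R_{k}x$. Then
$M_{i}(0)=\frac54\sum s_{k}<\infty$, and \eqref{paste} holds.

Let $i=1$ or $2$, $x_{k}=-8R_{k}$ and $\xi_{k}=1/(q_{1}s_{k})$. Only the terms
with index $j>k$ lie to the left of $x_{k}$. By Rayleigh's principle
\[
1/\mu_{1}(x_{k})\leq\Lambda_{i}\sum_{j>k}s_{j}\sim\Lambda_{i}s_{k+1},
\]
and $M_{i}(x_{k})=O(s_{k+1})$. By Lemma \ref{basic}(1), $\varphi_{\xi}(x_{k})$ is
bounded below by a positive constant for $\xi\leq\xi_{k+1}$ and large $k$.
Letting $\lambda\uparrow0$ in \eqref{green} gives
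$\int_{0}^{\xi_{k+1}}\xi^{-1}d\sigma_{i}\leq CR_{k}$, and hence
\[
\int_{\xi_{k}}^{\xi_{k+1}}\wt\phi\,d\sigma_{i}
=\int_{\xi_{k}}^{\xi_{k+1}}\phi^{*}(1/\xi)\frac{d\sigma_{i}(\xi)}{\xi}
\leq CR_{k}\phi^{*}(q_{1}s_{k})\leq C2^{-k}.
\]
Thus $\sigma_{1},\sigma_{2}\in\cS_{\phi}$.

The first eigenvalue of $\nu_{0}$ on $(-\infty,-\epsilon]$ tends to $1$ as
$\epsilon\downarrow0$, and adding mass lowers the first eigenvalue. We can
therefore fix $\epsilon\in(0,1)$ such that the string $m_{0}$ satisfies
\[
(1+\epsilon)\mu_{1}(-\epsilon R_{k})\leq\zeta_{k}:=1/(q_{2}s_{k})
\]
for all $k$. For large $k$ we have $m_{0}(-\epsilon R_{k})\leq s_{k}/R_{k}$, so
Lemma \ref{basic}(3) gives
\[
\sigma_{0}(\zeta_{k})\wt\phi(\zeta_{k})
\geq\frac{\epsilon R_{k}}{2s_{k}}\,q_{2}s_{k}\phi^{*}(q_{2}s_{k})
=\frac{\epsilon q_{2}}{2}.
\]
But $\sigma(\xi)\wt\phi(\xi)\to0$ for every $\sigma\in\cS_{\phi}$, because
$\wt\phi$ decreases to $0$. Hence $\sigma_{0}\notin\cS_{\phi}$.
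\end{proof}

\section{Continuity of the correspondence without growth restriction}

Let $\cP_{t}$ be the set of entire functions
\[
F(\xi)=e^{-a_{0}\xi}\prod_{j\geq1}(1-a_{j}\xi),\qquad a_{j}\geq0,\quad
\sum_{j\geq0}a_{j}\leq t,
\]
and define
\[
K_{\sigma}(t)=\inf_{F\in\cP_{t}}\int_{0}^{\infty}F(\xi)^{2}d\sigma(\xi).
\]
Clearly $K_{\sigma}(t)\leq p(2t)$, and $K_{\sigma}$ will take over the role of
$p$. If $m\in\Ec$, $M(x)<c$ and $\epsilon>0$, then \eqref{g1} and the choice
$F(\xi)=e^{-\epsilon\xi}\varphi_{\xi}(x)$ give
\begin{equation}
K_{\sigma}(M(x)+\epsilon)\leq C_{\epsilon}e^{2c}|x|\Bigl(1+\frac{1}{c-M(x)}\Bigr),
\label{K1}
\end{equation}
with $C_{\epsilon}$ depending only on $\epsilon$. In particular
$K_{\sigma}(t)<\infty$ for all $t>0$.

For an estimate in the other direction we use Stieltjes' description (see
\cite{kk2}) of the string of a measure $\sigma$ with compact infinite support.
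It consists of masses $w_{j}$ at points $x_{0}<x_{1}<\cdots$ increasing to $l$.
The function $\pi_{j}(\xi)=\varphi_{\xi}(x_{j})$ is a polynomial of degree $j$,
and $\int\pi_{i}\pi_{j}d\sigma=\delta_{ij}/w_{j}$. The zeros of the $\pi_{j}$
are bounded, so $M(x_{j})\to\infty$ by \eqref{prod}. Such a string therefore has
a shift in every $\Ec$, and this shift has $l>0$.

\begin{lemma}\label{stj}
Let $m\in\Ec$ have a spectral measure with compact infinite support. If
$0<t\leq c$ and $x<-K_{\sigma}(t)-2e^{2c}\sigma(1)$, then
\begin{equation}
m(x)(M(x)-t)\leq\int_{-\infty}^{x}m(y)^{2}dy.\label{K2}
\end{equation}
\end{lemma}

\begin{proof}
We may assume $x_{j}\leq x<x_{j+1}$ for some $j\geq0$. For real polynomials $F$
with $F(0)=1$ put
\[
D(F)=\int_{0}^{\infty}\frac{F(\xi)^{2}-\varphi_{\xi}(0)^{2}}{\xi}d\sigma(\xi).
\]
The integrand is a polynomial. For $y=(1-v)x_{i}+vx_{i+1}$, $0<v<1$, we have
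\[
\varphi_{\xi}(y)=(1-v)\pi_{i}+v\pi_{i+1},\qquad
\partial_{y}\varphi_{\xi}(y)=-\xi\sum_{k\leq i}w_{k}\pi_{k},
\]
so $\partial_{y}D(\varphi_{\cdot}(y))=-2(1-v)$. The mean of $2(1-v)$ over any
initial part of $(0,1)$ is at least $1$. Integrating from $x_{j}$ to $0$ we get
$D(\pi_{j})\geq|x_{j}|$. By orthogonality
\begin{equation}
D(F)=D(\pi_{j})+\int_{0}^{\infty}\frac{(F-\pi_{j})^{2}}{\xi}d\sigma\geq|x|
\qquad\text{if }\deg F\leq j.\label{deg}
\end{equation}

Every $F\in\cP_{c}$, in particular $\varphi_{\cdot}(0)$, satisfies
$|F(\xi)^{2}-1|\leq e^{2c}\xi$ on $[0,1]$. Hence
$D(F)\leq2e^{2c}\sigma(1)+\int F^{2}d\sigma$ for polynomials $F\in\cP_{t}$. These
are dense in $\cP_{t}$ for locally uniform convergence, so one of them, of
degree $N$ say, has $D<|x|$. Let $F=\prod_{i=1}^{N}(1-a_{i}\xi)$ minimize $D$
over the simplex $a_{i}\geq0$, $\sum a_{i}\leq t$, and let $a_{1},\dots,a_{n}$ be
its non-zero parameters. By \eqref{deg}, $n>j$.

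For distinct $i,k\leq n$ put $G_{ik}=F/((1-a_{i}\xi)(1-a_{k}\xi))$. Replacing
$(a_{i},a_{k})$ by $(a_{i}+\epsilon,a_{k}-\epsilon)$ adds $h\xi^{2}G_{ik}$ to $F$,
where $h=\epsilon(a_{k}-a_{i})-\epsilon^{2}$. It changes $D$ by
\[
2h\int_{0}^{\infty}FG_{ik}\,\xi\,d\sigma+O(h^{2}).
\]
If $a_{i}=a_{k}$, the integral is positive and $h<0$, contradicting minimality.
Thus $a_{1},\dots,a_{n}$ are distinct, $h$ takes both signs, and the integral
vanishes. The $G_{1k}$, $2\leq k\leq n$, span the polynomials of degree at most
$n-2$, so $F$ is orthogonal to these in $L^{2}(\xi d\sigma)$.

The orthogonal polynomials of $\xi d\sigma$ with value $1$ at $0$ are the kernel
polynomials $P_{k}=m(x_{k})^{-1}\sum_{i\leq k}w_{i}\pi_{i}$. Hence
$F=(1-v)P_{n-1}+vP_{n}$ for some real $v$. Here $v>0$, since the leading
coefficients of $F$ and $P_{n}$ both have the sign $(-1)^{n}$. The numbers
$-P_{k}'(0)=m(x_{k})^{-1}\sum_{i\leq k}w_{i}M(x_{i})$ increase with $k$.
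Therefore
\[
t\geq-F'(0)\geq-P_{n-1}'(0)\geq-P_{j}'(0)
=M(x)-\frac{1}{m(x)}\int_{-\infty}^{x}m(y)^{2}dy.\qedhere
\]
\end{proof}

\begin{theorem}\label{all}
Let $m_{n}\in\Ec$ satisfy $\sup_{n}\sigma_{n}(\xi)<\infty$ for every $\xi$, and
put $\tau=\inf\{t>0;\ \sup_{n}K_{\sigma_{n}}(t)<\infty\}$. Then
\[
\lim_{x\to-\infty}\sup_{n}M_{n}(x)=\min\{c,\tau\}.
\]
Consequently, for arbitrary $m_{n},m\in\Ec$, we have $m_{n}\to m$ in $\cE$ if
and only if {\rm(A$'$)} holds and $\sup_{n}K_{\sigma_{n}}(t)<\infty$ for all
$t>0$.
\end{theorem}

\begin{proof}
Denote the limit by $d$, so that $d\leq c$. If $d<c$, then \eqref{K1} gives
$\tau\leq d$. It remains to show $d\leq t$ whenever $\tau<t\leq c$.

Suppose first that each $m_{n}$ satisfies the conclusion of Lemma \ref{stj} at
its continuity points. For any string $m(y)\leq\min\{m(x),B(x)/(x-y)\}$ when
$y<x$, so the right side of \eqref{K2} is at most $2m(x)B(x)$. Hence
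\[
M_{n}(x)\leq t+2B_{n}(x)
\]
for all $n$ and all sufficiently negative $x$ outside a countable set. If
$B_{n}(x)>0$, then Lemma \ref{basic}(3) and \eqref{KK} give
$\sigma_{n}(2/B_{n}(x))\geq|x|/(2c)$. The local bound on $\sigma_{n}$ now forces
$\sup_{n}B_{n}(x)\to0$ as $x\to-\infty$. Thus $d\leq t$.

Next we show that every $m\in\Ec$ satisfies that conclusion at its continuity
points. Let $m^{k}\in\Ec$ have the spectral measure
\[
d\sigma^{k}=1_{[0,k]}d\sigma+k^{-1}1_{[0,1]}d\xi.
\]
Then $K_{\sigma^{k}}(t)\leq K_{\sigma}(t)+e^{2t}/k$ for all $t>0$. By Lemma
\ref{stj} and the case just treated, $\{m^{k}\}$ satisfies (B), and Lemma
\ref{compact} gives $m^{k}\to m$ in $\cE$. If $0<t\leq c$ and
$x<-K_{\sigma}(t)-2e^{2c}\sigma(1)$, then \eqref{K2} holds for $m^{k}$ with $k$
large. At a continuity point of $m$ it passes to the limit by dominated
convergence, since $m^{k}(y)\leq c/|y|$.

This proves the formula. The last assertion follows from it, Theorem
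\ref{known}(2) and Lemma \ref{compact}.
\end{proof}

\begin{remark}
No tail condition with an exponentially decreasing weight can replace (C$'$).
Let $m\in\Ec$ have $t_{*}=0$, fix $\delta>0$, and put
$d\sigma_{n}=d\sigma+e^{\delta n}1_{[n,2n]}d\xi$. These are spectral measures by
Theorem \ref{known}(3). They are not discrete, so $M_{n}(l_{n})=\infty$ and we
may take $m_{n}\in\Ec$. Condition (A$'$) holds, and
$\sup_{n}\int_{N}^{\infty}e^{-2\delta\xi}d\sigma_{n}\to0$ as $N\to\infty$. On the
other hand, there is $C\geq3/2$ with $\int_{1}^{2}\log|1-au|\,du\geq-Ca$ for all
$a\geq0$. Jensen's inequality then gives
$K_{\sigma_{n}}(t)\geq ne^{(\delta-2Ct)n}$. Hence $\tau>0$, and $m_{n}$ does not
converge in $\cE$.
\end{remark}

\section{Application}

Let $\alpha>1$, $\beta=\alpha/(\alpha-1)$ and
$A_{\alpha}=\alpha^{2\alpha}/\Gamma(1+\alpha)^{2}$. The string
$m_{*}(x)=\beta^{\beta}|x|^{-\beta}$, with $l=0$, has the spectral function
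$A_{\alpha}\xi^{\alpha}$ (see \cite[Section 6]{k4}). Strings asymptotically
close to $m_{*}$ were treated by Kasahara--Watanabe \cite{kw} for $\alpha<2$.
Kotani \cite[Theorem 7]{k4} treated $\alpha\geq2$, assuming
$\int_{-\infty}M(x)^{k}dx<\infty$ for some $k>\alpha-1$. With Theorem \ref{all}
their scaling method, which goes back to \cite{ka}, applies to every string of
entrance type, even when $p\equiv\infty$.

\begin{theorem}
Let $m\in\cE$ have $l=0$ and $M(0)=\infty$. Let $\psi$ be continuous, strictly
increasing and regularly varying at $0$ with exponent $\alpha-1$. Then
\[
\sigma(\xi)\sim A_{\alpha}\xi\psi(\xi)\quad(\xi\downarrow0)\iff
m(x)\sim\frac{\beta^{\beta}}{|x|\psi^{-1}(|x|)}\quad(x\uparrow0).
\]
\end{theorem}

\begin{proof}
The string $m_{\delta}(x)=\delta\psi(\delta)m(\psi(\delta)x)$ satisfies
\[
M_{\delta}(x)=\delta M(\psi(\delta)x),\qquad
\sigma_{\delta}(\xi)=\frac{\sigma(\delta\xi)}{\delta\psi(\delta)}.
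\]
Limits below are taken along arbitrary sequences $\delta\downarrow0$. If $m$ has
the stated behavior, then $m_{\delta}\to m_{*}$ pointwise, and
$M_{\delta}\to M_{*}$ by Karamata's theorem. So $m_{\delta}\to m_{*}$ in $\cE$,
and Theorem \ref{known}(2) gives $\sigma_{\delta}(1)\to A_{\alpha}$. This half is
the argument of \cite[Proposition 1]{k4}.

Conversely, assume the behavior of $\sigma$, so that
$\sigma_{\delta}(\xi)\to A_{\alpha}\xi^{\alpha}$. Given $t>0$, take
$F\in\cP_{t}$ with $\int F^{2}d\sigma<\infty$. For $\delta\leq1$ the function
$e^{-t\xi}F(\delta\xi)$ lies in $\cP_{2t}$, so
\[
K_{\sigma_{\delta}}(2t)\leq\frac{1}{\delta\psi(\delta)}
\int_{0}^{\infty}e^{-2t\xi/\delta}F(\xi)^{2}d\sigma(\xi).
\]
The right side has a finite limit, by the Abelian theorem for the finite
measure $F^{2}d\sigma$. Put
\[
c=M_{*}(-1),\qquad H(\delta)=-M^{-1}(c/\delta),\qquad
a_{\delta}=-H(\delta)/\psi(\delta).
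\]
Then $M_{\delta}(a_{\delta})=c$, and Theorem \ref{all} shows that
$m_{\delta}(\cdot+a_{\delta})\to m_{*}(\cdot-1)$ in $\cE$. The points at which
the corresponding functions $M$ take the value $2c$ therefore converge, that is,
\[
\frac{H(\delta)-H(\delta/2)}{\psi(\delta)}\to1-2^{1-\alpha}.
\]
Since $H(0+)=0$, summation and the regular variation of $\psi$ give
\[
H(\delta)\sim(1-2^{1-\alpha})\sum_{k\geq0}\psi(2^{-k}\delta)\sim\psi(\delta).
\]
Thus $a_{\delta}\to-1$ and $m_{\delta}(-1)\to\beta^{\beta}$, which is the
required asymptotic relation.
\end{proof}

\end{document}
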